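\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\cone}{\widehat{\Gamma}}
\newcommand{\Nu}{\mathcal{N}}

\title[Virtual joins and products via gluing of hulls]{A short proof of the virtual join and product separability theorems for relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minasyan and Mineh proved two theorems about a relatively hyperbolic group in which the finitely generated relatively quasiconvex subgroups are separable. Under separability assumptions on the peripheral subgroups, any two such subgroups have a relatively quasiconvex virtual join, and products of such subgroups are separable.

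We derive both theorems from one local-to-global statement about gluing subgraphs of the coned-off Cayley graph. For virtual joins the argument only requires the two given subgroups to be separable. This removes the assumption on the peripheral subgroups and answers a question of Minasyan and Mineh.
\end{abstract}

\keywords{Relatively hyperbolic groups, relatively quasiconvex subgroups, virtual joins, product separability}
\subjclass[2020]{20F67, 20F65, 20E26}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The cosets of the finite index subgroups of a group $G$ generate its \emph{profinite topology}, and the closed sets of this topology are called \emph{separable}. A relatively hyperbolic group is \emph{QCERF} if all of its finitely generated relatively quasiconvex subgroups are separable. The purpose of this paper is to give short proofs of the two main theorems of Minasyan and Mineh \cite{MM} about such groups. We write $\leqslant_f$ and $\lhd_f$ for subgroups and normal subgroups of finite index.

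\subsection{Quasiconvexity of virtual joins}
A \emph{virtual join} of subgroups $Q,R\leqslant G$ is a subgroup $\langle Q',R'\rangle$, where $Q'\leqslant_f Q$ and $R'\leqslant_f R$. Gitik \cite{Gitik} showed that two quasiconvex subgroups of a hyperbolic group have a quasiconvex virtual join if their intersection is separable. Relative versions, which restrict the way $Q$ and $R$ meet the parabolic subgroups, are due to Mart\'inez-Pedroza \cite{MP}, Mart\'inez-Pedroza and Sisto \cite{MPS} and Yang \cite{Yang}. Minasyan and Mineh \cite[Theorem~1.2]{MM} removed these restrictions, assuming instead that $G$ is QCERF and that its peripheral subgroups are double coset separable. Mineh \cite{Mineh} later described the parabolic subgroups of the resulting joins. We prove the following.

\begin{theorem}\label{thm:join}
Let $G$ be a finitely generated relatively hyperbolic group, and let $Q,R\leqslant G$ be separable relatively quasiconvex subgroups. Then there is $L\leqslant_f G$, containing $S=Q\cap R$, such that $\langle Q',R'\rangle$ is relatively quasiconvex in $G$ for all $Q'\leqslant_f Q\cap L$ and $R'\leqslant_f R\cap L$.
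\end{theorem}

This contains \cite[Theorem~1.2]{MM}, including its more precise form. Indeed, if $S\leqslant L'\leqslant_f L$ and $Q'=Q\cap L'\leqslant M'\leqslant_f L'$, then $Q'$ and $R'=R\cap M'$ intersect in $S$ and have a relatively quasiconvex join; so the subgroup $M$ in that statement can be taken to be $L'$. Theorem~\ref{thm:join} also contains \cite[Theorem~1.3]{MM}. Since it makes no assumption on the peripheral subgroups, it answers the question, raised in \cite[Subsection~1.1]{MM}, of whether their double coset separability can be dispensed with.

\subsection{Separability of products of quasiconvex subgroups}
A group has \emph{property RZ$_s$} if every product of $s$ finitely generated subgroups is separable in it. Ribes and Zalesskii \cite{RZ} established this for free groups and all $s$, and Coulbois \cite{Coulbois} showed that it is preserved by free products. Minasyan \cite{Minasyan} proved that products of quasiconvex subgroups are separable in QCERF hyperbolic groups. The common generalisation below is \cite[Theorem~1.8]{MM}.

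\begin{theorem}[Minasyan--Mineh]\label{thm:prod}
Let $s\ge 1$ and let $G$ be a finitely generated QCERF relatively hyperbolic group whose peripheral subgroups have property RZ$_s$. Then $F_1\dots F_s$ is separable in $G$ for all finitely generated relatively quasiconvex subgroups $F_1,\dots,F_s\leqslant G$.
\end{theorem}

The case $s=2$ is the double coset theorem \cite[Corollary~1.4]{MM}; in our proof it needs no separate treatment. Related results have been obtained by Mineh and Spriano \cite{MS} for stable subgroups of Morse local-to-global groups, and by Shepherd \cite{Shepherd} for convex-cocompact subgroups of virtually special groups.

\section{Plan of the paper}

\subsection{The gluing argument}
Let $J=\langle Q',R'\rangle$. In the coned-off Cayley graph, $Q$ and $R$ act cocompactly on certain subgraphs, which we call hulls. We glue the $J$-translates of the two hulls together and consider a shortest path \emph{in the glued graph}. Separability of $Q$ and $R$ allows us to keep distinct translates of the same hull far apart in the word metric, so a set of small diameter meets at most one translate of each. Short circuits have small diameter. Hence a short piece of our path can be compared with a geodesic two hulls at a time, and it is a uniform quasigeodesic. The local-to-global principle then applies to the whole path. This is Proposition~\ref{prop:glue}.

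If we glue wherever translates of the two hulls meet, we obtain Theorem~\ref{thm:join}. If we glue only when the corresponding cosets intersect, we obtain the paths needed for Theorem~\ref{thm:prod}.

\subsection{Relation to earlier work}
The proofs in \cite[Sections~6--20]{MM} choose broken lines of minimal type, analyse their backtracking under seven metric conditions, and then shortcut them. They also rely on the combination theorem of \cite{MP} and on a separability criterion for amalgams. None of this is used here. The outside input is listed in Section~\ref{sec:prelim}, and consists of basic facts about hyperbolic spaces and relatively hyperbolic groups. We do not reprove the auxiliary metric theorem \cite[Theorem~3.5]{MM}, which also covers subgroups $Q'$, $R'$ of infinite index.

Several ideas are borrowed. Our condition (G1) is condition (C2) of \cite{MM}. The inductive scheme of approximating $QRW$ by sets $QJRW$ comes from \cite{Minasyan,MM}, and double cosets with a parabolic factor are also dealt with first in \cite{MM}. Hulls are a variant of the cocompact subgraphs used by Mart\'inez-Pedroza and Wise \cite{MPW} to define relative quasiconvexity. Gluing convex pieces and checking convexity locally is the method of Baker and Cooper \cite{BC} for hyperbolic manifolds, and local-to-global arguments are common in combination theorems; see, for example, \cite{Gitik,WW}.

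\subsection{Section outline}
Section~\ref{sec:prelim} collects the background. Sections~\ref{sec:hulls} and \ref{sec:glue} prove Theorem~\ref{thm:join}. Section~\ref{sec:products} contains the geometric facts about products of subgroups that are used in Section~\ref{sec:sep} to prove Theorem~\ref{thm:prod}.

\part{Background}

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Throughout, $G$ is a group with a finite generating set $X$ which is hyperbolic relative to a finite family $\{H_\nu\mid\nu\in\Nu\}$. The word length and word metric are denoted by $|\cdot|_X$ and $d_X$. We write $\Gamma$ for the Cayley graph of $G$ with respect to $X\sqcup\bigsqcup_\nu(H_\nu\setminus\{1\})$.
\end{convention}

A subgroup $Q$ is \emph{relatively quasiconvex} if the vertices of all geodesics of $\Gamma$ with endpoints in $Q$ lie within a bounded $d_X$-distance of $Q$. This does not depend on $X$ \cite[Proposition~4.10]{Osin}.

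Translates, inverses and finite unions of separable sets are separable. If $W$ is separable and $g\notin W$, then $g\notin WN$ for some $N\lhd_f G$. Finitely many requirements of this kind can be met by a single $N$, by intersecting.

\subsection{The coned-off Cayley graph}
The vertices of Farb's graph $\cone$ \cite{Farb} are the elements of $G$ (\emph{group vertices}) and, for each $\nu$, the left cosets of $H_\nu$ (\emph{cone vertices}). Two elements at $d_X$-distance $1$ are joined by an edge of length $1$, and $g$ is joined to each $gH_\nu$ by an edge of length $1/2$. Let $d$ be the path metric. Every edge contains a group vertex, and group vertices have finite valence. The group $G$ acts on $\cone$ on the left, and the stabiliser $G_v$ of a vertex $v$ is trivial or conjugate to some $H_\nu$.

All paths and subpaths are edge paths. A path $\gamma$ has endpoints $\gamma_-,\gamma_+$ and length $\ell(\gamma)$. A \emph{circuit} is an embedded closed path.

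\begin{definition}[Arc]
A path in $\cone$ is a \emph{$\lambda$-arc} if $\ell(\alpha)\le\lambda d(\alpha_-,\alpha_+)$ for each of its subpaths $\alpha$. In particular, an arc never repeats a vertex.
\end{definition}

Replacing each passage through a cone vertex by one edge of $\Gamma$ preserves lengths. It turns geodesics between elements of $G$ into geodesics of $\Gamma$, and all geodesics of $\Gamma$ arise in this way. In the terminology of \cite{Osin}, it turns arcs into quasigeodesics without backtracking whose vertices are all phase, and circuits into cycles whose components are isolated edges. So the four statements below are, respectively, Corollary~2.54, Lemma~3.1, Theorem~3.26 and Proposition~3.15 of \cite{Osin}, transcribed to $\cone$.

\begin{proposition}[Osin]\label{prop:osin}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph $\cone$ is hyperbolic.
\item For each $k$ there is a bound on the $d_X$-distance between two group vertices of a circuit of length at most $k$.
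\item There is $\sigma\ge0$ such that, in any geodesic triangle with corners in $G$, each group vertex of a side is within $d_X$-distance $\sigma$ of a group vertex of another side.
\item For each $\lambda\ge1$ there is $\kappa(\lambda)$ such that, if two $\lambda$-arcs have the same endpoints in $G$, then each group vertex of one is within $d_X$-distance $\kappa(\lambda)$ of a group vertex of the other.
\end{enumerate}
\end{proposition}

Cutting along diagonals shows that (c) holds for geodesic $(n+2)$-gons with constant $n\sigma$. By (a), the local-to-global principle for quasigeodesics \cite[Chapitre~3, Th\'eor\`eme~1.4]{CDP} is available in $\cone$. We use it in the following form.

\begin{lemma}\label{lem:ltg}
For every $\lambda\ge1$ there are $k,\mu\ge1$ such that a path in $\cone$ is a $\mu$-arc whenever all of its subpaths of length at most $k$ are $\lambda$-arcs.
\end{lemma}

\begin{proof}
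The cited theorem gives $\lambda'$ and $c'$ such that, once $k$ is large enough, $\ell(\alpha)\le\lambda'd(\alpha_-,\alpha_+)+c'$ for all subpaths $\alpha$. Take also $k\ge 2c'$. Then $\ell(\alpha)\le2\lambda'd(\alpha_-,\alpha_+)$ whenever $\ell(\alpha)>k$, so $\mu=\max\{\lambda,2\lambda'\}$ works.
\end{proof}

\subsection{Relatively quasiconvex subgroups}
The following standard facts will be used without further comment. Subgroups of the $H_\nu$, and finite index subgroups of relatively quasiconvex subgroups, are relatively quasiconvex by the definition. So are conjugates of relatively quasiconvex subgroups, by Proposition~\ref{prop:osin}(c) for quadrilaterals. Peripheral subgroups of a finitely generated relatively hyperbolic group are finitely generated \cite[Theorem~1.1]{Osin}. A relatively quasiconvex subgroup $F$ is hyperbolic relative to representatives of its infinite intersections with conjugates of the $H_\nu$ \cite[Theorem~9.1]{Hruska}. Hence, if $F$ is finitely generated, so is each $F\cap H_\nu$.

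\part{Quasiconvexity of virtual joins}

\section{Hulls}\label{sec:hulls}

\begin{definition}[Hull]
A \emph{hull} of a subgroup $Q\leqslant G$ is a connected $Q$-invariant subgraph of $\cone$ which has finitely many $Q$-orbits of edges, contains $Q$, and contains a geodesic of $\cone$ between any two elements of $Q$.
\end{definition}

\begin{example}\label{ex:hulls}
If $Q$ is relatively quasiconvex, the union of all geodesics with endpoints in $Q$ is a hull, because its group vertices fall into finitely many $Q$-orbits. If $Q\leqslant H_\nu$, another hull is the \emph{star} formed by the edges joining the elements of $Q$ to the cone vertex $H_\nu$.
\end{example}

\begin{convention}\label{conv:hulls}
Let $Q,R\leqslant G$ be relatively quasiconvex subgroups with hulls $Y_Q,Y_R$. We call the left cosets of $Q$ \emph{red} and those of $R$ \emph{blue}, regarding cosets of different colours as different even if $Q=R$. Put $Y_{gQ}=gY_Q$ and $Y_{gR}=gY_R$.

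Hulls have finitely many orbits of vertices, so we can fix $\varepsilon\ge0$ with the following property. For each red or blue coset $A$, every vertex $v$ of $Y_A$ is joined to some $a\in A$ by a path in $Y_A$ of length at most $\varepsilon$, and $d_X(a,v)\le\varepsilon$ if $v\in G$.
\end{convention}

We write $d_U$ for the path metric of a connected subgraph $U\subseteq\cone$.

\begin{lemma}[Two hulls]\label{lem:two}
There is $\lambda\ge1$ such that the following holds. Let $U$ be either a single graph $Y_A$, or a connected union $Y_A\cup Y_B$ with $A$ red and $B$ blue. Then $d_U(u,w)\le\lambda d(u,w)$ for all vertices $u,w$ of $U$.
\end{lemma}

\begin{proof}
Distinct vertices are at distance at least $1/2$, so it suffices to bound $d_U(u,w)$ by $3d(u,w)$ plus a uniform constant. By the choice of $\varepsilon$ we may assume that $u$ and $w$ lie in the cosets themselves. If they lie in the same coset, then $d_U(u,w)=d(u,w)$. So let $u\in A$ and $w\in B$.

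There is a constant $C_0$, independent of $A$ and $B$, such that $d_U(a,b)\le C_0$ for all $a\in A$ and $b\in B$ with $d_X(a,b)\le2\sigma+2\varepsilon$. Indeed, translation by $a^{-1}$ takes $(U,a,b)$ to $(Y_Q\cup cY_R,1,c)$, where $c=a^{-1}b$, and there are only finitely many possibilities for $c$. Put $C=\max\{2\sigma+4\varepsilon,\ C_0+\varepsilon\}$.

Since $Y_A$ meets $Y_B$, there are $u'\in A$ and $w'\in B$ with $d_U(u',w')\le2\varepsilon$. Consider a geodesic quadrilateral $u,u',w',w$ in $\cone$ with $[u,u']\subseteq Y_A$ and $[w',w]\subseteq Y_B$. Each group vertex $x$ of $[u,u']$ is within $d_X$-distance $2\sigma$ of a group vertex of one of the other sides.
\begin{itemize}
\item If this side is $[u',w']$, then $d_U(x,u')=d(x,u')\le2\sigma+2\varepsilon$, so $d_U(x,B)\le C$.
\item If it is $[w',w]$, then $d_U(x,B)\le\varepsilon+C_0\le C$.
\item If it is $[u,w]$, then $d(u,x)\le d(u,w)+2\sigma$.
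\end{itemize}
Now let $x$ be the first group vertex of $[u,u']$ with $d_U(x,B)\le C$; it exists because $d_U(u',B)\le 2\varepsilon$. The preceding group vertex, if there is one, falls under the third case, so $d(u,x)\le d(u,w)+2\sigma+1$. Hence some $b\in B$ satisfies $d_U(u,b)\le d(u,w)+C'$, where $C'=C+2\sigma+1$. Finally $d_U(b,w)=d(b,w)\le d_U(u,b)+d(u,w)$, and therefore $d_U(u,w)\le3d(u,w)+2C'$.
\end{proof}

\section{Gluing hulls together}\label{sec:glue}
We keep Convention~\ref{conv:hulls}. Let $Q'\leqslant Q$, $R'\leqslant R$ and $J=\langle Q',R'\rangle$. In this section a \emph{coset} means one of the red cosets $jQ$ or blue cosets $jR$, with $j\in J$.

\begin{definition}[Glued graph]\label{def:glue}
Suppose that some pairs $(A,B)$, with $A$ red and $B$ blue, are declared to be \emph{linked}, including all pairs with $A\cap B\ne\emptyset$. Take disjoint copies $Z_A$ of the graphs $Y_A$, one for each coset $A$. For every linked pair $(A,B)$, identify the copies of $Y_A\cap Y_B$ in $Z_A$ and in $Z_B$. The resulting metric graph $Z$ is the \emph{glued graph}, and $\pi\colon Z\to\cone$ denotes the natural map.
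\end{definition}

The map $\pi$ restricts to an isomorphism $Z_A\to Y_A$ for every coset $A$, and to an isomorphism $Z_A\cup Z_B\to Y_A\cup Y_B$ for every linked pair. The graph $Z$ is connected, because $Z_{jQ}$ meets $Z_{jR}$ for all $j\in J$, and $J$ is generated by elements of $Q$ and $R$.

\begin{proposition}\label{prop:glue}
There are constants $D$ and $\mu$, depending only on $Q$, $R$ and their hulls, such that $\pi$ maps every geodesic of $Z$ to a $\mu$-arc, provided that the following conditions hold:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $|g|_X>D$ for all $g\in(QJQ\setminus Q)\cup(RJR\setminus R)$;
\item if $A$ is red, $B$ is blue, $d_X(A,B)\le D$ and $Z_A\cap Z_B\neq\emptyset$, then $(A,B)$ is linked.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\lambda$ from Lemma~\ref{lem:two}, and then $k$ and $\mu$ from Lemma~\ref{lem:ltg}. Let $D_0\ge1$ be a bound given by Proposition~\ref{prop:osin}(b) for circuits of length at most $2k$, and set $D=D_0+2\varepsilon$. Condition (G1) says that distinct cosets of the same colour are more than $D$ apart in $d_X$.

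Call a non-trivial path $\alpha$ in $Z$ \emph{small} if the group vertices of $\pi(\alpha)$ are pairwise within $d_X$-distance $D_0$. We claim that
\begin{equation}\label{eq:small}
\ell(\alpha)\le\lambda\, d(\pi(\alpha_-),\pi(\alpha_+))
\end{equation}
for every small geodesic $\alpha$ of $Z$. Indeed, every edge contains a group vertex, so the cosets $A$ for which $Z_A$ contains an edge of $\alpha$ are pairwise within $d_X$-distance $D$. By (G1) there is at most one of each colour. If there are two, $A$ and $B$, then $Z_A$ meets $Z_B$ because $\alpha$ is connected, so $(A,B)$ is linked by (G2). In either case $\alpha$ lies in a subgraph of $Z$ which $\pi$ maps isomorphically onto a graph $U$ as in Lemma~\ref{lem:two}. This proves the claim.

By Lemma~\ref{lem:ltg}, it is now enough to prove \eqref{eq:small} for an arbitrary geodesic $\gamma$ of $Z$ of length at most $k$.

The path $\pi(\gamma)$ repeats no vertex. Otherwise, take a shortest non-trivial subpath of $\gamma$ with closed image. This image is a circuit or an edge traversed twice, so the subpath is small, which contradicts \eqref{eq:small}.

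Let $\beta$ be a geodesic of $\cone$ with the same endpoints as $\pi(\gamma)$, so that $\ell(\beta)\le k$. Cut it at all vertices that it shares with $\pi(\gamma)$, obtaining $\beta=\beta_1\dots\beta_n$. Let $\alpha_i$ be the subpath of $\gamma$, or of its reverse, whose image runs from $(\beta_i)_-$ to $(\beta_i)_+$. Then $\pi(\alpha_i)$ and $\beta_i$ either are the same edge or together form a circuit of length at most $2k$. So each $\alpha_i$ is small. Since $\alpha_1\dots\alpha_n$ joins the endpoints of the geodesic $\gamma$, we get
\[
\ell(\gamma)\le\sum_{i=1}^n\ell(\alpha_i)\le\lambda\sum_{i=1}^n\ell(\beta_i)=\lambda\, d(\pi(\gamma_-),\pi(\gamma_+)).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:qc}
If $Q'\leqslant_f Q$, $R'\leqslant_f R$ and \textup{(G1)} holds, then $J$ is relatively quasiconvex.
\end{corollary}

\begin{proof}
Declare all red--blue pairs to be linked, so that (G2) holds. By Proposition~\ref{prop:glue}, any two elements of $J$ are joined by a $\mu$-arc in $J(Y_Q\cup Y_R)$. By Proposition~\ref{prop:osin}(d), the group vertices of any geodesic between them lie within $d_X$-distance $\kappa(\mu)+\varepsilon$ of $JQ\cup JR$. The latter set lies within a bounded $d_X$-distance of $J$, since $Q'$ and $R'$ have finite index in $Q$ and $R$.
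\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Choose hulls of $Q$ and $R$, and let $D$ be as in Proposition~\ref{prop:glue}. Since $Q$ and $R$ are separable, there is $N\lhd_f G$ such that neither $QN\setminus Q$ nor $RN\setminus R$ contains an element of length at most $D$. Put $L=QN\cap RN$, a finite index subgroup containing $S$. If $Q'\leqslant_f Q\cap L$ and $R'\leqslant_f R\cap L$, then $J\leqslant L$, so $QJQ\subseteq QN$ and $RJR\subseteq RN$. Thus (G1) holds and Corollary~\ref{cor:qc} applies.
\end{proof}

\part{Separability of products of subgroups}

Suppose that a product $V$ of $s-2$ subgroups misses $QR$. We will find a relatively quasiconvex virtual join $J$ such that $V$ also misses $QJR$. The idea is that an element of $V\cap QJR$ is the endpoint of an arc coming from the glued graph, and this arc must change colour somewhere. Cutting it there gives three factors, which can be replaced by elements of $Q$, $QR$ and $R$ without moving their product out of $V$.

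\section{Geometry of products}\label{sec:products}
No separability assumptions are made in this section.

\begin{definition}[$n$-product]
For $n\ge0$, an \emph{$n$-product} is a set $F_1\dots F_ng$, where $g\in G$ and $F_1,\dots,F_n$ are finitely generated relatively quasiconvex subgroups. In particular, the $0$-products are the singletons.
\end{definition}

By conjugating the factors, we see that translates and inverses of $n$-products are $n$-products, and that an $m$-product times an $n$-product is an $(m+n)$-product. Since factors may be trivial, every $n$-product is an $(n+1)$-product.

\begin{lemma}[Splitting]\label{lem:split}
Let $W=F_1\dots F_ng$ be an $n$-product and let $\mu\ge1$. There is a finite set of pairs $(W',W'')$ of $n$-products, with $W'W''\subseteq W$, such that the following holds. If $x$ is a group vertex of a $\mu$-arc from $1$ to $z\in W$, then $x\in W'$ and $x^{-1}z\in W''$ for one of these pairs. When $n=1$, each $W'$ is a right coset of $F_1$.
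\end{lemma}

\begin{proof}
Suppose that $n\ge1$, and write $z=f_1\dots f_ng$ with $f_i\in F_i$. Join the points $1,\ f_1,\ f_1f_2,\ \dots,\ f_1\dots f_n,\ z$ in turn by geodesics, the last one being a translate of a fixed geodesic from $1$ to $g$. By Proposition~\ref{prop:osin}(c),(d), the vertex $x$ is within $d_X$-distance $\kappa(\mu)+n\sigma$ of a group vertex of one of these geodesics. Relative quasiconvexity now gives $x\in f_1\dots f_{i-1}F_ic$ for some $i$ and some $c\in G$ whose length is bounded independently of $z$ and $x$. We take the finitely many pairs
\[
W'=F_1\dots F_ic,\qquad W''=c^{-1}F_i\dots F_ng .
\]
For $n=0$, apply this argument to $\{1\}g$; all the sets obtained are singletons.
\end{proof}

\begin{lemma}\label{lem:gate}
Let $f\in G$ and let $v$ be a cone vertex. Then $v$ has a neighbour $y$ such that every neighbour of $v$ is joined to $f$ by a $3$-arc passing through $y$.
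\end{lemma}

\begin{proof}
Let $y$ be the last group vertex of a geodesic $[f,v]$. For the neighbour $y$ itself, use $[f,y]$. Any other neighbour $h$ does not lie on $[f,v]$, and we append to $[f,v]$ the edge from $v$ to $h$. For a vertex $u$ of $[f,v]$, the subpath from $u$ to $h$ has length $d(u,v)+\frac12\le d(u,h)+1\le3d(u,h)$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $Q$, $R$ be finitely generated relatively quasiconvex subgroups with hulls $Y_Q$, $Y_R$. Then $Y_Q\cap Y_R$ has finitely many orbits of vertices under $S=Q\cap R$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $Y_Q\cap Y_R$. If $v\in G$, put $y=v$; otherwise take $y$ from Lemma~\ref{lem:gate} with $f=1$. In the latter case $v$ has a neighbour in $Y_Q$, so $y$ lies on a $3$-arc from $1$ to a point of some $Qc$ with $|c|_X\le\varepsilon$, and Lemma~\ref{lem:split} applies. So in both cases $y$ belongs to one of finitely many right cosets of $Q$, and likewise to one of finitely many right cosets of $R$. A non-empty intersection of two such cosets is a right coset of $S$. Thus there are finitely many $S$-orbits of vertices $y$, and each $y$ has finite valence.
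\end{proof}

\begin{lemma}[Peripheral traces]\label{lem:trace}
Let $W$ be an $n$-product and let $H=H_\nu$. Then $W\cap H$ is a finite union of sets $E_1\dots E_nh$, where $h\in H$ and the $E_i$ are finitely generated subgroups of $H$.

Consequently, if every $H_\nu$ has property RZ$_n$, then $W\cap G_v$ is separable in $G_v$ for every vertex $v$ of $\cone$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Write $W=FV$, where $F$ is the first factor and $V$ is an $(n-1)$-product. Let $h\in W\cap H$, and choose $f\in F$ with $f^{-1}h\in V$. Let $y\in H$ be given by Lemma~\ref{lem:gate} for $f$ and the cone vertex $H$. Then $x=f^{-1}y$ lies on a $3$-arc from $1$ to $f^{-1}\in F$, and on a $3$-arc from $1$ to $f^{-1}h\in V$. By Lemma~\ref{lem:split},
\[
x\in Fc,\qquad x\in V',\qquad y^{-1}h\in V'',
\]
where the coset $Fc$ and the pair $(V',V'')$ come from finite lists independent of $h$, and $V'V''\subseteq V$. Since $y\in Fc$ and $FcV''=FxV''\subseteq FV'V''\subseteq W$, we obtain
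\[
h=y\cdot y^{-1}h\in(Fc\cap H)(V''\cap H)\subseteq W\cap H .
\]
So $W\cap H$ is a finite union of sets $(Fc\cap H)(V''\cap H)$. Here $Fc\cap H$ is a right coset of the finitely generated group $F\cap H$, and the induction hypothesis applies to $V''$. Moving the coset representative to the right, by conjugating the other factors, gives the required form.

The last assertion follows by conjugation, as $G_v$ is trivial or conjugate to some $H_\nu$.
\end{proof}

\section{Separability of products in QCERF groups}\label{sec:sep}
Theorem~\ref{thm:prod} will be proved by induction on $s$, so we work under the following assumptions.

\begin{convention}\label{conv:ind}
Let $s\ge2$. Suppose that every $H_\nu$ has property RZ$_s$ and that all $(s-1)$-products are separable in $G$. Let $Q,R$ be finitely generated relatively quasiconvex subgroups with hulls $Y_Q,Y_R$, and put
\[
\Delta=\{g\in G\mid Y_Q\cap Y_R\cap gY_R\ne\emptyset\}.
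\]
\end{convention}

\begin{definition}[Good hull]
The hull $Y_R$ is \emph{good} if the double coset $KcR$ is separable in $G$ whenever $c\in G$, $v$ is a vertex of $Y_R\cap cY_R$ and $K\leqslant_f G_v$.
\end{definition}

It will turn out that every hull is good. The next lemma is the only place where property RZ$_s$ is used directly.

\begin{lemma}\label{lem:junction}
Suppose that $Y_R$ is good. If an $(s-2)$-product $V$ is disjoint from $QR$, then it is disjoint from $Q(\Delta\cap N)R$ for some $N\lhd_f G$.
\end{lemma}

\begin{proof}
The $s$-product $QVR$ does not contain $1$, and we need $N$ such that $\Delta\cap N$ misses $QVR$.

Fix a vertex $v$ of $Y_Q\cap Y_R$. By Lemma~\ref{lem:trace}, some $K\leqslant_f G_v$ misses $QVR$, and then so does $KR$. Since $Y_R$ has finitely many $R$-orbits of vertices, the set $T_v=\{g\in G\mid v\in gY_R\}$ is a finite union of double cosets $G_vcR$, and hence a finite union of double cosets $KcR$. These are separable, as $Y_R$ is good, and only $KR$ contains $1$. So there is $N\lhd_f G$ with $T_v\cap N\subseteq KR$. In particular, $T_v\cap N$ misses $QVR$.

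By Lemma~\ref{lem:orbits}, a single $N$ serves for all $v$ in a set of representatives of the $S$-orbits of vertices of $Y_Q\cap Y_R$, where $S=Q\cap R$. If $n\in\Delta\cap N$, then $tv\in nY_R$ for such a representative $v$ and some $t\in S$. Hence $t^{-1}nt\in T_v\cap N$, so $t^{-1}nt\notin QVR$. As $t\in Q\cap R$, it follows that $n\notin QVR$.
\end{proof}

\begin{proposition}\label{prop:step}
If $Y_R$ is good, then $QRW$ is separable for every $(s-2)$-product $W$.
\end{proposition}

\begin{proof}
Let $g\notin QRW$. Then the $(s-2)$-product $V_0=gW^{-1}$ is disjoint from $QR$. Take $\varepsilon$ from Convention~\ref{conv:hulls}, and $D$ and $\mu$ from Proposition~\ref{prop:glue}.

\medskip
\noindent\underline{\emph{Step 1:}} choice of the virtual join.

Apply Lemma~\ref{lem:split} to $V_0$, and then to the second member of each resulting pair. This gives a finite set $\mathcal T$ of triples $(V_1,V_2,V_3)$ of $(s-2)$-products, with $V_1V_2V_3\subseteq V_0$, having the following property. If the group vertices $x,y$ (possibly equal) occur in this order on a $\mu$-arc from $1$ to $z\in V_0$, then
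\begin{equation}\label{eq:triple}
x\in V_1,\quad x^{-1}y\in V_2,\quad y^{-1}z\in V_3\qquad\text{for some }(V_1,V_2,V_3)\in\mathcal T.
\end{equation}
Let $\mathcal V$ be the finite family of $(s-2)$-products consisting of the singletons $\{h\}$ with $|h|_X\le D$, together with the sets
\[
V_1b^{-1},\quad bV_2c^{-1},\quad cV_3,\qquad\text{where }(V_1,V_2,V_3)\in\mathcal T\text{ and }|b|_X,|c|_X\le\varepsilon .
\]
There is $N\lhd_f G$ such that, for every $V\in\mathcal V$,
\begin{enumerate}[label=(\roman*)]
\item if $V$ meets $QN$, then it meets $Q$;
\item if $V$ meets $RN$, then it meets $R$;
\item if $V$ meets $Q(\Delta\cap N)R$, then it meets $QR$.
\end{enumerate}
Indeed, if $V$ misses $Q$, then $QV$ is an $(s-1)$-product not containing $1$. Being separable, it misses some $N\lhd_f G$, and then $V$ misses $QN$. The same argument gives (ii), while (iii) is Lemma~\ref{lem:junction}.

Put $J=\langle Q\cap N,R\cap N\rangle\leqslant N$. Then $QJQ\subseteq QN$ and $RJR\subseteq RN$, so (G1) follows from (i) and (ii) for singletons. Thus $J$ is relatively quasiconvex by Corollary~\ref{cor:qc}, and it is clearly finitely generated.

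\medskip
\noindent\underline{\emph{Step 2:}} the glued graph.

Form the glued graph $Z$ for $J$, this time linking $(A,B)$ only when $A\cap B\ne\emptyset$. We claim that, for $A$ red and $B$ blue,
\begin{equation}\label{eq:meet}
Z_A\cap Z_B\neq\emptyset\quad\Longrightarrow\quad A^{-1}B\subseteq Q(\Delta\cap N)R .
\end{equation}
Let $v$ be the image in $\cone$ of a common vertex of $Z_A$ and $Z_B$. The copy of $v$ in $Z_A$ took part in some identification, so there is a blue coset $B'$ linked to $A$ with $v\in Y_{B'}$. Choose $t\in A\cap B'$, so that $A=tQ$ and $B'=tR$. The coset $B$ is a translate of $B'$ by an element of $J\leqslant N$, and $N$ is normal, so $B=tnR$ for some $n\in N$. Now $t^{-1}v\in Y_Q\cap Y_R\cap nY_R$, whence $n\in\Delta$. Since $A^{-1}B=QnR$, the claim follows.

If in addition $d_X(A,B)\le D$, then the double coset $A^{-1}B$ contains an element $h$ with $|h|_X\le D$. By \eqref{eq:meet} and (iii) we have $h\in QR$, so $1\in A^{-1}B$ and $(A,B)$ is linked. Thus (G2) holds, and $\pi$ maps geodesics of $Z$ to $\mu$-arcs.

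\medskip
\noindent\underline{\emph{Step 3:}} $V_0$ is disjoint from $QJR$.

Suppose that $z=qjr\in V_0$, with $q\in Q$, $j\in J$ and $r\in R$. Let $\gamma$ be a geodesic of $Z$ from the copy of $q^{-1}$ in $Z_Q$ to the copy of $jr$ in $Z_{jR}$. List in order the initial vertex, the edges and the terminal vertex of $\gamma$. Assign to each term a coset $A$ such that $Z_A$ contains it, starting with $Q$ and ending with $jR$. At some point a red coset $A$ is immediately followed by a blue coset $B$, and then $Z_A\cap Z_B\neq\emptyset$. The image of each term contains a group vertex, so there are group vertices $x\in Y_A$ and $y\in Y_B$ occurring in this order on $\pi(\gamma)$. Choose $b,c$ with $|b|_X,|c|_X\le\varepsilon$ such that $xb^{-1}\in A\subseteq JQ$ and $yc^{-1}\in B\subseteq JR$.

The path $q\pi(\gamma)$ is a $\mu$-arc from $1$ to $z$ through $qx$ and $qy$. By \eqref{eq:triple}, there is a triple in $\mathcal T$ such that
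\[
qxb^{-1}\in V_1b^{-1}\cap QJQ,\qquad bx^{-1}yc^{-1}\in bV_2c^{-1}\cap A^{-1}B,\qquad cy^{-1}jr\in cV_3\cap RJR .
\]
By (i)--(iii) and \eqref{eq:meet}, the sets $V_1b^{-1}$, $bV_2c^{-1}$ and $cV_3$ meet $Q$, $QR$ and $R$ respectively. Their product $V_1V_2V_3\subseteq V_0$ therefore meets $Q\cdot QR\cdot R=QR$, which is a contradiction.

\medskip
Step 3 shows that $g\notin QJRW$. Since $J$ contains finite index subgroups of $Q$ and $R$, the set $QJRW$ is a finite union of $(s-1)$-products $qJrW$. So it is a separable set which contains $QRW$ but not $g$. As $g\notin QRW$ was arbitrary, $QRW$ is separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
We use induction on $s$. The case $s=1$ is the QCERF assumption. Let $s\ge2$. Since RZ$_s$ implies RZ$_{s-1}$, all $(s-1)$-products are separable, so Convention~\ref{conv:ind} is in force.

First let $R$ be a finitely generated subgroup of some $H_\nu$, and let $Y_R$ be its star (Example~\ref{ex:hulls}). This hull is good. Indeed, if $v$ is a group vertex, then $K$ is trivial and $KcR=cR$ is separable. Otherwise $v$ is the only cone vertex of $Y_R$, so $c\in G_v=H_\nu$. Then $KcR\subseteq H_\nu$ is a finite union of right cosets of $K$, and $K$ is separable in $G$ because it is finitely generated and relatively quasiconvex. By Proposition~\ref{prop:step} with $W=\{1\}$, we conclude that $QR$ is separable whenever $Q$ is finitely generated and relatively quasiconvex and $R$ is a finitely generated subgroup of some $H_\nu$.

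Now let $R$ be any finitely generated relatively quasiconvex subgroup, and let $K\leqslant_f G_v$ for a vertex $v$. If $K$ is trivial, then $KcR$ is separable. Otherwise $K=tK_0t^{-1}$ with $K_0\leqslant_f H_\nu$ for some $\nu$, and
\[
(KcR)^{-1}=c^{-1}t\cdot(t^{-1}cRc^{-1}t)K_0\cdot t^{-1}
\]
is separable by the previous paragraph. Hence every hull of $R$ is good. Proposition~\ref{prop:step}, applied with $Q=F_1$, $R=F_2$ and $W=F_3\dots F_s$ (or $W=\{1\}$ if $s=2$), shows that $F_1\dots F_s$ is separable.
\end{proof}

\end{document}
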